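\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbf G}}
\def\OO{{\mathcal O}}

\begin{document}

\title{On discrete homology of $p$-adic groups and Milnor's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a connected linear algebraic group over a $p$-adic field or over $\RR$. We show that if one open subgroup of its group of rational points has countable discrete homology modulo a prime $\ell$ up to some degree, then Milnor's conjecture on Lie groups made discrete holds for $\GG(\CC)$, modulo $\ell$ and up to the same degree. For $GL_N$ we prove a converse. Thus Milnor's conjecture for $GL_N(\CC)$ is equivalent to a statement about discrete and continuous homology of pro-$p$-groups.
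\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $\ell$. A profinite group $P$ can be regarded as an abstract group, and this gives comparison maps
$$\varphi_i:H_i^{\sf disc}(P,\ZZ/\ell)\longrightarrow H_i^{\sf cont}(P,\ZZ/\ell).$$
The basic question about them is recorded, in its cohomological form and for $\ell=p$, as Question 1 of \cite{FKRS}.

\medskip\noindent{\bf Problem.} {\em (Mislin)} For which pro-$p$-groups are the comparison maps isomorphisms?

\medskip
The answer is negative for non-abelian free pro-$p$-groups. Bousfield \cite{Bousfield} found a failure in degree $2$ or $3$, and Ivanov and Mikhailov \cite{IM} proved that the discrete $H_2$ is uncountable. The answer is positive in all degrees for groups that are poly-$\ZZ_p$ by finite (Mislin; see \cite{FKRS}). The natural candidates for further positive results are the $p$-adic analytic groups. Sury \cite{Sury} treated Chevalley groups in degree $2$, but we know of no non-solvable analytic pro-$p$-group for which the problem has been decided in all degrees.

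There is an older problem of the same shape. Let $G^\delta$ denote a Lie group $G$ with the discrete topology.

\medskip\noindent{\bf Conjecture.} {\em (Milnor \cite{Milnor})} If $G$ has finitely many components, then the map $H_i(BG^\delta,\ZZ/\ell)\to H_i(BG,\ZZ/\ell)$ is an isomorphism for every $i$.

\medskip
For complex algebraic groups this is also known as the Friedlander--Milnor conjecture. Milnor proved it for solvable groups. Suslin \cite{Suslin} proved it for the stable general linear group, and an approach to the unstable case was proposed by Morel \cite{Morel}. To our knowledge it remains open even for $SL_2(\CC)$. We refer to \cite[Ch.~5]{Knudson} for a survey.

A remark in \cite{FKRS} points out that the two problems are analogous. We prove that they are logically connected. By a {\em local field} we mean a finite extension of $\RR$ or of $\QQ_p$. Every such field embeds in $\CC$ as an abstract field. Finite sets count as countable.

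\medskip\noindent{\bf Main Theorem.}
\begin{enumerate}
\item[(a)] {\em Let $\GG$ be a connected linear algebraic group over a local field $K$ and let $P$ be an open subgroup of $\GG(K)$. Suppose that $H_i^{\sf disc}(P,\ZZ/\ell)$ is countable for $i\leq n$. Then Milnor's conjecture holds modulo $\ell$ in degrees $\leq n$ for the group $\GG(\CC)$ defined by any embedding of $K$ in $\CC$.}
\item[(b)] {\em Milnor's conjecture holds modulo $\ell$ for $GL_N(\CC)$ in all degrees if and only if, for every $n$, there is a prime $p\neq\ell$ such that the comparison maps $\varphi_i$, $i\leq n$, of the pro-$p$-group $1+pM_N(\ZZ_p)$ are isomorphisms. In that case the primes with this property contain a set of positive density.}
\end{enumerate}

\medskip
Part (a) includes the case $\ell=p$. So a positive answer to Mislin's problem for a single analytic pro-$p$-group with a non-zero Levi factor would prove Milnor's conjecture modulo $p$ for the corresponding complex semisimple group (Corollary \ref{cor_analytic}). Equivalently, a counterexample for $SL_2(\CC)$ modulo $p$ would give uncountable discrete homology for every open subgroup of every $p$-adic form of $SL_2$. Part (a) also shows that Milnor's conjecture for any one real form, for example a compact one, implies it for the complexification (Corollary \ref{cor_real}).

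The Main Theorem is a reduction, and it falls short of deciding either problem. The converse in (b) is proved only for $GL_N$ and only for $p\neq \ell$. We do not know whether Milnor's conjecture modulo $p$ implies a positive answer to Mislin's problem modulo $p$ for analytic groups.

Here is an outline of the proof.

In Section 2 we colour the vertices of the simplices of the bar construction. We show that a partial chain contraction, defined near one coloured simplex and its faces, is enough to kill all small cycles.

In Section 3 we construct such a contraction from the countability assumption. The Baire theorem provides a simplex that is generic over a countable field. The main result is Proposition \ref{prop_generic}: this simplex can be contracted so that the chain attached to each face is {\em algebraic over that face}. This is a finite set of algebraic identities, and it does not involve the topology of $K$. In Section 4 we move these identities to other local fields and obtain part (a).

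In Section 5 we start from $\CC$ and reduce the identities modulo $p$. This only shows that the homology of the congruence subgroup $\Gamma=1+pM_N(\ZZ_p)$ dies in $GL_N(\ZZ_p)$. To show that it is zero, we apply the same identities to the {\em double congruence group}
$$\Gamma\times\Gamma\ \subseteq\ GL_N(\ZZ_p\times_{\ZZ/p}\ZZ_p).$$
It follows that the first non-zero reduced homology group of $\Gamma$, if it occurs in the given range, has no invariant bilinear form. On the other hand, transposition of matrices produces such a form.

The closest earlier work is Suslin's paper \cite{Suslin}. There the real, complex and $p$-adic statements for the stable general linear group are all deduced from rigidity of $K$-theory, by means of a universal chain homotopy over a henselian ring. Our contraction is a variant of his, with a generic simplex in place of the identity, and we construct it without assuming any rigidity. Uniform fillings in the bar complex were related to the Friedlander--Milnor conjecture by Beke \cite{Beke}. The doubling in Section 5 was suggested by the double lamplighter group of \cite{IM}, and the use of transposition goes back to Gelfand and Kazhdan \cite{GK}.

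\section{Coloured chains and contractions}

From now on $k=\ZZ/\ell$ and $n\geq 1$. Homology has coefficients in $k$, and groups are regarded as discrete unless we say otherwise.

For a group $P$, let $C_*(P)$ be the homogeneous bar complex. A basis of $C_i(P)$ is formed by the orbits $[g_0:\dots:g_i]$ of $P$ acting on $P^{i+1}$ by left multiplication. The differential is $\partial=\sum_j(-1)^jd_j$, where $d_j$ omits $g_j$. If $\Gamma$ is a subgroup of $P$, then $C_*(\Gamma)$ is the subcomplex spanned by the simplices with all ratios $g_s^{-1}g_t$ in $\Gamma$.

Put $[n]=\{0,\dots,n\}$. The letter $S$ will denote a non-empty subset $\{s_0<\dots<s_i\}$ of $[n]$, and $S_j=S\setminus\{s_j\}$. An {\em $S$-simplex} of $P$ is an orbit $\sigma=[g_s]_{s\in S}$ of $P$ on $P^S$. We call $s$ the colour of the vertex $g_s$. The face $d_j\sigma$ is an $S_j$-simplex. Hence the $S$-simplices, for all $S$, form a basis of a complex $D_*(P)$ concentrated in degrees $0,\dots,n$.

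Forgetting the colours gives a chain map $D_*(P)\to C_*(P)$, which we omit from the notation. For $y=(y_0,\dots,y_n)\in P^{n+1}$ we write $y_S=[y_s]_{s\in S}$. The rule $[g_s]\mapsto[g_sy_s]$ defines a chain map $z\mapsto zy$ from $D_*(P)$ to itself.

\begin{Lemma}\label{lemma_join}
For $i\leq n$, every class in $H_i(P)$ is represented by a cycle of $D_i(P)$. If $z$ is such a cycle and $y\in P^{n+1}$, then $z$ and $zy$ represent the same class.
\end{Lemma}
\begin{proof}
The join of $n+1$ copies of the set $P$ is an $(n-1)$-connected $n$-dimensional complex with a free action of $P$. Its chain complex $\widetilde D$ has coinvariants $D_*(P)$. It can be completed to a free resolution of $k$ by adding modules in degrees $>n$, and this gives the first assertion. The maps $(g_s)\mapsto(g_s)$ and $(g_s)\mapsto(g_sy_s)$ are equivariant, augmentation preserving chain maps from $\widetilde D$ to the standard resolution. So they are equivariantly homotopic.
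\end{proof}

Let $Y=(Y_S)$ be a family of non-empty sets of $S$-simplices of $P$ with $d_jY_S\subseteq Y_{S_j}$. A {\em contraction of $Y$ in $P$} consists of maps $h_S:Y_S\to C_{|S|}(P)$ and chains $r_S\in C_{|S|-1}(P)$ such that
\begin{equation}\label{eq_contraction}
\sigma=\partial h_S(\sigma)+\sum_j(-1)^jh_{S_j}(d_j\sigma)+r_S\qquad\text{for all }\sigma\in Y_S.
\end{equation}
The sum is absent when $|S|=1$. The essential requirement is that $r_S$ does not depend on $\sigma$.

\begin{Lemma}\label{lemma_contraction}
Suppose that $Y$ has a contraction in $P$. Then every cycle of $D_i(P)$, $0<i\leq n$, that is supported on $Y$ represents zero in $H_i(P)$.
\end{Lemma}
\begin{proof}
Apply $\partial$ to \eqref{eq_contraction} and compare the result with \eqref{eq_contraction} for the faces of $\sigma$. We get $\partial r_S=\sum_j(-1)^jr_{S_j}$. So $S\mapsto r_S$ defines a chain map $r$ from the simplicial chain complex of the standard simplex $\Delta^n$ to $C_*(P)$. Sending each $S$-simplex to the face $S$ of $\Delta^n$ is also a chain map, which we write as $z\mapsto\bar z$.

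For a cycle $z$ supported on $Y$, equation \eqref{eq_contraction} gives $z=\partial h(z)+r(\bar z)$. The cycle $\bar z$ has positive degree, so it is a boundary in $\Delta^n$.
\end{proof}

\begin{Corollary}\label{cor_subgroup}
Suppose that $Y$ has a contraction in $P$. Let $\Gamma\leq P$ and $y\in P^{n+1}$ be such that $[g_sy_s]_{s\in S}\in Y_S$ for all $S$ and all $g_s\in\Gamma$. Then $H_i(\Gamma)\to H_i(P)$ is zero for $0<i\leq n$.
\end{Corollary}
\begin{proof}
Represent a class by a cycle $z\in D_i(\Gamma)$. Its image in $H_i(P)$ is represented by $zy$, and $zy$ is supported on $Y$.
\end{proof}

For Lie groups there are no small subgroups, and we use the following result instead.

\begin{Theorem}[{\cite[Theorem 1]{Milnor}}]\label{theorem_Milnor}
If $G$ is a Lie group with finitely many components, then $H_i(BG^\delta)\to H_i(BG)$ is surjective for every $i$.
\end{Theorem}

\begin{Proposition}\label{prop_Lie}
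Let $G$ be a connected Lie group and $y\in G^{n+1}$. Suppose that some family $Y$, in which every $Y_S$ is a neighbourhood of $y_S$, has a contraction in $G$. Then $H_i(BG^\delta)\to H_i(BG)$ is an isomorphism for $i\leq n$.
\end{Proposition}
\begin{proof}
Let $\Phi$ be the homotopy fibre of $BG^\delta\to BG$. It is the homotopy orbit space of $G^\delta$ acting on $G$. So it is modelled by the quotient of the singular complex of $G$ by the free action of $G^\delta$, and the map $\Phi\to BG^\delta$ sends a singular simplex to the tuple of its vertices. In particular, $\Phi$ is connected.

We claim that $H_i(\Phi)\to H_i(BG^\delta)$ is zero for $0<i\leq n$. Choose an open neighbourhood $U$ of $1$ such that $[g_sy_s]\in Y_S$ for all $S$ and all $g_s\in U$. Barycentric subdivision and its chain homotopy to the identity commute with the action of $G^\delta$. Hence any class in $H_i(\Phi)$ is represented by a cycle whose singular simplices all have image in left translates of $U$.

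Subdivide once more, order the vertices of each new simplex by the dimensions of the faces of which they are the barycentres, and use these dimensions as colours. Taking vertices gives a chain $z\in D_i(G)$. It is a cycle: the interior faces of a subdivided simplex cancel in pairs with the same colours, and the remaining faces form the coloured subdivision of its boundary. The cycle $z$ represents the image of our class, and $zy$ is supported on $Y$. The claim follows from Lemmas \ref{lemma_join} and \ref{lemma_contraction}.

Now let $0<i\leq n$ and assume that $H_j(\Phi)=0$ for $0<j<i$. Since $BG$ is simply connected, the Serre spectral sequence gives an exact sequence
$$H_{i+1}(BG^\delta)\longrightarrow H_{i+1}(BG)\longrightarrow H_i(\Phi)\longrightarrow H_i(BG^\delta).$$
The first map is onto by Theorem \ref{theorem_Milnor}, and the last one is zero. So $H_i(\Phi)=0$. By induction this holds for all $0<i\leq n$, and the same spectral sequence gives the proposition.
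\end{proof}

\section{Technical results about generic simplices}

Let $K$ be a local field and $F$ a subfield of $K$. Let $V$ be a smooth, geometrically irreducible affine $F$-variety. A point $v\in V(K)$ is {\em generic over $F$} if no non-zero element of $F[V]$ vanishes at $v$. In that case evaluation at $v$ identifies $F[V]$ with a subring of $K$, whose field of fractions we denote by $F(v)$. Let $\OO_v$ be the ring of germs at $v$ of $K$-analytic functions on $V(K)$.

\begin{Lemma}\label{lemma_lift}
Let $v$ be generic over $F$ and let $E\subseteq K$ be an algebraic extension of $F(v)$. There is a unique ring homomorphism $\lambda:E\to\OO_v$ that sends each element of $F[V]$ to its germ and satisfies $\lambda(a)(v)=a$ for all $a\in E$.
\end{Lemma}
\begin{proof}
The ring $\OO_v$ is local with residue field $K$. Non-zero elements of $F[V]$ are units in it, and this defines $\lambda$ on $F(v)$. By the implicit function theorem, a simple root in $K$ of the reduction of a polynomial over $\OO_v$ lifts to a unique root in $\OO_v$. Every finite subextension of $E/F(v)$ is generated by one separable element, so $\lambda$ extends to it in exactly one way.
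\end{proof}

If $B\subseteq E$ is a finitely generated $F[V]$-algebra, then $\lambda(B)$ is represented by functions on one neighbourhood of $v$. For $w$ in this neighbourhood we obtain a ring homomorphism
$$\lambda_w:B\longrightarrow K,\qquad \lambda_w(a)=\lambda(a)(w).$$
It extends evaluation at $w$ on $F[V]$, it depends continuously on $w$, and $\lambda_v$ is the inclusion.

The next lemma is well known. We give the short proof.

\begin{Lemma}\label{lemma_approx}
Let $K_0$ be a subfield that is algebraically closed in $K$. Then every solution $x\in K^m$ of a system of polynomial equations over $K_0$ is a limit of solutions in $K_0^m$.
\end{Lemma}
\begin{proof}
The field $K_0$ contains all elements of $K$ that are algebraic over $\QQ$, so it is dense in $K$. (In the $p$-adic case this follows from Krasner's lemma.) Let $t=(t_1,\dots,t_d)$ be a transcendence basis of $K_0(x)$ over $K_0$. It is a point of affine space that is generic over $K_0$. Apply Lemma \ref{lemma_lift} with $B=K_0[t,x]$.

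For $w\in K_0^d$ close to $t$, the tuple $\lambda_w(x)$ is a solution close to $x$. Each $x_j$ is a root of a polynomial over $K_0[t]$ whose leading coefficient does not vanish near $t$. Hence $\lambda_w(x_j)$ is algebraic over $K_0$, and so it lies in $K_0$.
\end{proof}

Now let $\GG$ be a connected linear algebraic group over $K$. Put
$$V_S=\GG\backslash\GG^S\cong\GG^{|S|-1},$$
so that $V_S(K)$ is the set of $S$-simplices of $\GG(K)$. By the {\em coordinates} of a chain we mean the matrix entries of the ratios $g_s^{-1}g_t$ of all its simplices, in a fixed faithful representation.

\begin{Proposition}\label{prop_generic}
Let $P$ be an open subgroup of $\GG(K)$ such that $H_i(P)$ is countable for $i\leq n$. Then there are a countable subfield $F\subseteq K$ over which $\GG$ is defined, a point $y\in P^{n+1}$, and chains $h_S\in C_{|S|}(P)$ and $r_S\in C_{|S|-1}(P)$ with the following properties.
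\begin{enumerate}
\item Each $y_S\in V_S(K)$ is generic over $F$.
\item The coordinates of $r_S$ lie in $F$, and those of $h_S$ are algebraic over $F(y_S)$.
\item For every $S$ we have
\begin{equation}\label{eq_generic}
y_S=\partial h_S+\sum_j(-1)^jh_{S_j}+r_S.
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose a countable subgroup of $P$ that carries representatives of all homology classes of degree $\leq n$. Enlarge it to a countable subgroup that contains a filling of each of its cycles of degree $\leq n$ that bounds in $P$. Repeat this step countably many times. The union $\Gamma_0$ is countable, and $H_i(\Gamma_0)\cong H_i(P)$ for $i\leq n$. Therefore
\begin{equation}\label{eq_relative}
H_i\big(C_*(P)/C_*(\Gamma_0)\big)=0\qquad\text{for }i\leq n.
\end{equation}

Let $F$ be a countable field of definition of $\GG$ and of the chosen representation, with $\Gamma_0\subseteq\GG(F)$. The ring $F[V_{[n]}]$ is countable, and each of its non-zero elements has a nowhere dense zero set in $V_{[n]}(K)$. The $[n]$-simplices of $P$ form a non-empty open subset of $V_{[n]}(K)$. By the Baire theorem one of them, $y_{[n]}$, is generic over $F$. The face maps are dominant, so every $y_S$ is generic. Let $K_S$ be the algebraic closure of $F(y_S)$ in $K$. Then $K_T\subseteq K_S$ for $T\subseteq S$.

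We construct $h_S\in C_{|S|}(P\cap\GG(K_S))$ and $r_S\in C_{|S|-1}(\Gamma_0)$ by induction on $|S|$. For $|S|=1$ take $h_S=0$ and $r_S=y_S$, the unique $0$-simplex. For $|S|=i+1>1$ put
$$z_S=y_S-\sum_j(-1)^jh_{S_j}\ \in\ C_i(P\cap\GG(K_S)).$$
Equation \eqref{eq_generic} for the sets $S_j$ gives
$$\partial z_S=\sum_j(-1)^j\big(y_{S_j}-\partial h_{S_j}\big)=\sum_j(-1)^jr_{S_j}\ \in\ C_{i-1}(\Gamma_0),$$
because the terms that come from faces of codimension two cancel in pairs. By \eqref{eq_relative} there are $w\in C_{i+1}(P)$ and $r_S\in C_i(\Gamma_0)$ with $\partial w=z_S-r_S$.

It remains to replace $w$ by a chain with coordinates in $K_S$. Write
$$w=\sum_t a_t\,[1:w_{t,1}:\dots:w_{t,i+1}],\qquad a_t\in k.$$
Consider the finite list formed by the faces of these simplices and by the simplices that occur in $z_S-r_S$. The equality $\partial w=z_S-r_S$ follows from the coincidences between members of this list. Each coincidence is a system of polynomial equations in the $w_{t,j}\in\GG(K)$ with coefficients in $K_S$. By Lemma \ref{lemma_approx} all these equations have a common solution $w'_{t,j}\in\GG(K_S)$ as close to $w_{t,j}$ as we wish. Since $P$ is open, we may take $w'_{t,j}\in P$. The resulting chain $h_S$ satisfies $\partial h_S=z_S-r_S$.
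\end{proof}

\begin{Corollary}\label{cor_transport}
Keep the assumptions and notation of Proposition \ref{prop_generic}. Let $\iota:K\to K'$ be an embedding into a local field, not necessarily continuous. Let $P'$ be an open subgroup of $\GG(K')$ containing $\iota(P)$. Then some family $Y$, in which every $Y_S$ is a neighbourhood of $\iota(y_S)$, has a contraction in $P'$.
\end{Corollary}
\begin{proof}
Identify $K$ with its image. The properties (1)--(3) are purely algebraic, so they remain true in $K'$. Choose finitely generated $F[V_S]$-algebras $B_S\subseteq K_S$ such that $B_S$ contains the coordinates of $h_S$, and $B_T\subseteq B_S$ for $T\subseteq S$. Then \eqref{eq_generic} holds in $C_*(\GG(B_S))$.

Lemma \ref{lemma_lift}, applied over $K'$, gives $F$-algebra homomorphisms $\lambda_\sigma:B_S\to K'$ for $\sigma\in V_S(K')$ near $y_S$. By uniqueness of the lifts of simple roots, the germ attached to an element of $B_{S_j}$ at $y_S$ is the pullback along $d_j$ of its germ at $y_{S_j}$. Hence $\lambda_\sigma$ restricts to $\lambda_{d_j\sigma}$ on $B_{S_j}$ when $\sigma$ is close enough to $y_S$.

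Put $h_S(\sigma)=\lambda_\sigma(h_S)$. The homomorphism $\lambda_\sigma$ sends $y_S$ to $\sigma$ and fixes $r_S$, so it turns \eqref{eq_generic} into \eqref{eq_contraction}. By continuity, $\sigma$ and $h_S(\sigma)$ lie in $C_*(P')$ for $\sigma$ near $y_S$. Finally, choose the neighbourhoods $Y_S$ in order of increasing $|S|$, small enough for all this to hold and for $d_jY_S\subseteq Y_{S_j}$.
\end{proof}

\section{Open subgroups of algebraic groups over local fields}

\begin{Theorem}\label{theorem_complex}
Let $\GG$ be a connected linear algebraic group over a local field $K$, and fix an embedding of $K$ in $\CC$. Suppose that $\GG(K)$ has an open subgroup $P$ with $H_i(P)$ countable for $i\leq n$. Then $H_i(B\GG(\CC)^\delta)\to H_i(B\GG(\CC))$ is an isomorphism for $i\leq n$.
\end{Theorem}
\begin{proof}
Apply Corollary \ref{cor_transport} with $K'=\CC$ and $P'=\GG(\CC)$, and then Proposition \ref{prop_Lie}.
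\end{proof}

\begin{Corollary}\label{cor_real}
Let $\GG$ be a connected linear algebraic group over $\RR$. If Milnor's conjecture holds modulo $\ell$ in degrees $\leq n$ for $\GG(\RR)$ or for its identity component, then it holds in the same range for $\GG(\CC)$.
\end{Corollary}
\begin{proof}
The classifying space of a Lie group with finitely many components has finite homology groups.
\end{proof}

We turn to the case $\ell=p$. We use Lazard's theorem \cite{Lazard} that the continuous homology groups of a compact $p$-adic Lie group with coefficients in $\ZZ/p$ are finite. For such a group, therefore, $\varphi_i$ is an isomorphism if and only if the comparison map $H^i_{\sf cont}\to H^i_{\sf disc}$ is one.

\begin{Lemma}\label{lemma_open}
Let $\ell=p$ and let $U$ be an open subgroup of a pro-$p$-group $P$. If $H_i(P)$ is countable, then so is $H_i(U)$.
\end{Lemma}
\begin{proof}
By Shapiro's lemma $H_i(U)=H_i(P,k[P/U])$. The module $k[P/U]$ has a finite filtration whose quotients are trivial one-dimensional modules.
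\end{proof}

\begin{Corollary}\label{cor_analytic}
Let $\ell=p$. Let $P$ be a $p$-adic analytic pro-$p$-group, and let $\mathfrak s$ be a Levi subalgebra of its Lie algebra. If $\varphi_i$ is an isomorphism for $i\leq n$, then Milnor's conjecture holds modulo $p$ in degrees $\leq n$ for the adjoint complex Lie group with Lie algebra $\mathfrak s\otimes_{\QQ_p}\CC$.
\end{Corollary}
\begin{proof}
Let $\GG$ be the identity component of the algebraic group ${\rm Aut}(\mathfrak s)$. The Lie algebra of $P$ retracts onto $\mathfrak s$. By the correspondence between uniform pro-$p$-groups and Lie lattices \cite[Ch.~9]{DDMS}, some open subgroup of $P$ retracts onto a group $P_0$ isomorphic to an open subgroup of $\GG(\QQ_p)$. By Lazard's theorem and Lemma \ref{lemma_open}, $H_i(P_0)$ is countable for $i\leq n$. Apply Theorem \ref{theorem_complex}.
\end{proof}

The same contraction shows that a positive answer to Mislin's problem passes to extensions of the ground field. For instance, it passes from the norm one group of a division algebra to the special linear group over a splitting field.

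\begin{Theorem}\label{theorem_ascent}
Let $\ell=p$ and let $\GG$ be a connected linear algebraic group over a finite extension $K$ of $\QQ_p$. Suppose that $\GG(K)$ has an open pro-$p$-subgroup $P$ with $H_i(P)$ countable for $i\leq n$. Then, for every finite extension $K'/K$ and every compact open subgroup $P'$ of $\GG(K')$, the maps $\varphi_i$ of $P'$ are isomorphisms for $i\leq n$.
\end{Theorem}
\begin{proof}
Let $U$ be an open normal subgroup of $P'$. The group $P\cap U$ is open in $P$, so it has countable homology in degrees $\leq n$ by Lemma \ref{lemma_open}. Apply Corollary \ref{cor_transport} to the inclusion $P\cap U\subseteq U$, and then Corollary \ref{cor_subgroup}. We obtain an open normal subgroup $U_1$ of $P'$, contained in $U$, such that $H_b(U_1)\to H_b(U)$ is zero for $0<b\leq n$. Dually, the restriction $H^b(U)\to H^b(U_1)$ is zero.

Take the direct limit over $U$ of the spectral sequences
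$$H^a(P'/U,H^b(U))\Longrightarrow H^{a+b}(P').$$
In the limit the rows $0<b\leq n$ vanish, and the row $b=0$ is the continuous cohomology of $P'$. So $H^i_{\sf cont}(P')\to H^i_{\sf disc}(P')$ is an isomorphism for $i\leq n$.
\end{proof}

\section{Double congruence pro-$p$-group}

Call a ring {\em $p$-admissible} if it is a commutative complete Noetherian local ring with residue field $\ZZ/p$. For such a ring $R$, the congruence subgroup
$$\Gamma_N(R)={\rm Ker}\big(GL_N(R)\to GL_N(\ZZ/p)\big)$$
is a pro-$p$-group. For example, $\Gamma_N(\ZZ_p)=1+pM_N(\ZZ_p)$.

\begin{Proposition}\label{prop_reduction}
Suppose that $H_i(GL_N(\CC))$ is countable for $i\leq n$. Then there is a set of primes $p\neq\ell$ of positive density such that, for every $p$-admissible ring $R$, the map
$$H_i(\Gamma_N(R))\longrightarrow H_i(GL_N(R))$$
is zero for $0<i\leq n$.
\end{Proposition}
\begin{proof}
Apply Proposition \ref{prop_generic} with $K=\CC$, $\GG=GL_N$ and $P=GL_N(\CC)$. Only finitely many coordinates are involved, so after shrinking $F$ we may assume that $F$ is finitely generated. Choose a finitely generated ring $A$, smooth over $\ZZ$ and with field of fractions $F$, that contains $1/\ell$ and the coordinates of all $r_S$. Regard $V_S$ as a scheme over $A$, and $A[V_S]$ as a subring of $\CC$ by evaluation at $y_S$.

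By induction on $|S|$, choose rings $B_S\subseteq\CC$ that are \'etale over $A[V_S]$ and contain the coordinates of $h_S$ and the rings $B_T$ for $T\subsetneq S$. This is possible because the $A[V_S]$-algebra generated by these data is a finitely generated domain that is algebraic over $F(y_S)$. In characteristic zero such an algebra becomes \'etale after one non-zero element of $A[V_S]$ is inverted.

The ring $B=B_{[n]}$ is a finitely generated domain of characteristic zero. By the Nullstellensatz it maps to $\OO_L[1/M]$ for some number field $L$ and some integer $M\geq 1$. The primes $p\nmid M$ that split completely in $L$ have positive density. For each of them there is a homomorphism $\beta:B\to\ZZ/p$, and $p\neq\ell$ since $1/\ell\in B$. Fix such $p$ and $\beta$, and let $R$ be $p$-admissible. Since $A$ is smooth and $R$ is complete, $\beta|_A$ lifts to a homomorphism $A\to R$, which we also fix.

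Let $Y_S$ be the set of $S$-simplices of $GL_N(R)$ that reduce to $\beta(y_S)$. These sets are non-empty and closed under faces. A simplex $\sigma\in Y_S$ is the same as an $A$-algebra homomorphism $A[V_S]\to R$ that lifts $\beta$. Since $B_S$ is \'etale over $A[V_S]$, this homomorphism has a unique extension $\lambda_\sigma:B_S\to R$ that lifts $\beta$. By uniqueness, $\lambda_\sigma$ restricts to $\lambda_{d_j\sigma}$ on $B_{S_j}$. Applying $\lambda_\sigma$ to \eqref{eq_generic}, we see that the chains $h_S(\sigma)=\lambda_\sigma(h_S)$ and the images of the $r_S$ under $A\to R$ form a contraction of $Y$ in $GL_N(R)$.

Choose $y'\in GL_N(R)^{n+1}$ with $y'_{[n]}\in Y_{[n]}$. Then $[g_sy'_s]\in Y_S$ for all $g_s\in\Gamma_N(R)$, and Corollary \ref{cor_subgroup} applies.
\end{proof}

It is important that the prime $p$ in this proposition works for all $R$ at once. The fibre product $R\times_{\ZZ/p}R$ is again $p$-admissible. Writing $Q=GL_N(\ZZ/p)$, we have
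\begin{equation}\label{eq_double}
\begin{aligned}
\Gamma_N(R\times_{\ZZ/p}R)&=\Gamma_N(R)\times\Gamma_N(R),\\
GL_N(R\times_{\ZZ/p}R)&=GL_N(R)\times_Q GL_N(R).
\end{aligned}
\end{equation}
We call the first of these groups the {\em double congruence pro-$p$-group}.

\begin{Lemma}\label{lemma_noform}
Let $\Gamma$ be an open normal pro-$p$-subgroup of a profinite group $P$, where $p\neq\ell$, and put $Q=P/\Gamma$. Let $i\geq 1$. Suppose that $H_j(\Gamma)=0$ for $0<j<i$ and that the map
$$H_{2i}(\Gamma\times\Gamma)\longrightarrow H_{2i}(P\times_QP)$$
is zero. Then every $Q$-invariant bilinear form on $M=H_i(\Gamma)$ is zero.
\end{Lemma}
\begin{proof}
We have $H^j(\Gamma,M)={\rm Hom}(H_j(\Gamma),M)$, which vanishes for $0<j<i$. So the Lyndon--Hochschild--Serre spectral sequence gives an exact sequence
$$H^i(P,M)\longrightarrow{\rm Hom}_Q(M,M)\longrightarrow H^{i+1}(Q,M)\longrightarrow H^{i+1}(P,M).$$
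A Sylow $\ell$-subgroup of $P$ maps isomorphically onto a Sylow $\ell$-subgroup of $Q$, and restriction from $Q$ to the latter is injective. Therefore the last map in the sequence is injective. It follows that there is a class $c\in H^i(P,M)$ whose restriction to $\Gamma$ is the identity of $M$.

Let $b:M\otimes M\to k$ be an invariant form, and let $\pi_1,\pi_2:P\times_QP\to P$ be the projections. Both projections induce the same action on $M$, so we can form the class
$$b_*(\pi_1^*c\cup\pi_2^*c)\in H^{2i}(P\times_QP,k).$$
For $u,v\in M$, its value on the image of $u\times v\in H_{2i}(\Gamma\times\Gamma)$ is $\pm b(u,v)$. This image is zero by assumption, and hence $b=0$.
\end{proof}

Let $\theta$ be the automorphism $g\mapsto(g^{T})^{-1}$ of $GL_N$. For a module $M$ we denote by $M^\theta$ its twist by $\theta$.

\begin{Lemma}\label{lemma_form}
Let $Q=GL_N(\ZZ/p)$ and let $M$ be a non-zero $k[Q]$-module, of any dimension, with $M^\theta\cong M$. Then $M$ has a non-zero invariant bilinear form.
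\end{Lemma}
\begin{proof}
The radical of $k[Q]$ is nilpotent, so $M$ has a simple quotient $W$. Then $W^\theta$ is also a quotient of $M$. Every element of $Q$ is conjugate to its transpose. So every $g\in Q$ has the same characteristic polynomial on $W^\theta$ as on the dual module $W^*$, namely that of $g^{-1}$ on $W$. By the Brauer--Nesbitt theorem, $W^\theta\cong W^*$. The composite
$$M\otimes M\twoheadrightarrow W\otimes W^*\longrightarrow k$$
is the required form.
\end{proof}

\begin{Theorem}\label{theorem_converse}
Suppose that $H_i(GL_N(\CC))$ is countable for $i\leq 2n$. Then there is a set of primes $p\neq\ell$ of positive density such that
$$H_i^{\sf disc}(\Gamma_N(R),\ZZ/\ell)=0\qquad\text{for }0<i\leq n$$
and for every $p$-admissible ring $R$.
\end{Theorem}
\begin{proof}
Take the primes given by Proposition \ref{prop_reduction} with $2n$ in place of $n$. Let $R$ be $p$-admissible, and put $P=GL_N(R)$, $\Gamma=\Gamma_N(R)$ and $Q=GL_N(\ZZ/p)$. Suppose that the assertion fails, and let $i\leq n$ be the least positive degree with $M=H_i(\Gamma)\neq0$.

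Apply Proposition \ref{prop_reduction} to the ring $R\times_{\ZZ/p}R$. By \eqref{eq_double}, the map $H_{2i}(\Gamma\times\Gamma)\to H_{2i}(P\times_QP)$ is zero. So $M$ has no non-zero invariant bilinear form, by Lemma \ref{lemma_noform}.

On the other hand, $\theta$ is an automorphism of $P$ that preserves $\Gamma$. It induces a linear bijection $\theta_*:M\to M$ with $\theta_*(qu)=\theta(q)\theta_*(u)$ for $q\in Q$ and $u\in M$. Thus $M^\theta\cong M$, and this contradicts Lemma \ref{lemma_form}.
\end{proof}

\section{Proof of Main Theorem}

Part (a) is Theorem \ref{theorem_complex}.

For part (b), recall that a pro-$p$-group has no continuous homology modulo $\ell\neq p$ in positive degrees. So the maps $\varphi_i$, $i\leq n$, of $\Gamma_N(\ZZ_p)$ are isomorphisms exactly when $H_i^{\sf disc}(\Gamma_N(\ZZ_p),\ZZ/\ell)=0$ for $0<i\leq n$.

Suppose that for every $n$ this vanishing holds for some $p\neq\ell$. The group $\Gamma_N(\ZZ_p)$ is open in $GL_N(\QQ_p)$, so part (a) gives Milnor's conjecture for $GL_N(\CC)$ in degrees $\leq n$. Since $n$ is arbitrary, the conjecture holds in all degrees.

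Conversely, if Milnor's conjecture holds for $GL_N(\CC)$, then all the groups $H_i^{\sf disc}(GL_N(\CC),\ZZ/\ell)$ are finite. For each $n$, Theorem \ref{theorem_converse} with $R=\ZZ_p$ gives the vanishing for a set of primes of positive density. \qed

\end{document}
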